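\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BX}{\mathbb X}
\newcommand{\BD}{\mathbb D}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\bF}{\mathbf F}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\dom}{dom}

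\begin{document}

\title{Optimal normal approximation for the Dirichlet--Ferguson process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $F$ be a standardized element of the $n$-th chaos of a Dirichlet--Ferguson
process whose parameter measure has mass $\theta\ge1$, and let $\kappa_3,\kappa_4$ be its third and
fourth cumulants. We prove that the law of $F$ is within $12\sqrt n\,(|\kappa_4|+n/\theta)$
of its one-term Edgeworth approximation in total variation. A matching lower bound shows that
the distance to the normal law is of order $|\kappa_3|+|\kappa_4|$, up to $1/\theta$ and a
Lindeberg term. Fourth moment theorems with this optimal rate were known on Wiener chaos, where
they rest on hypercontractivity. The Dirichlet--Ferguson process lacks that property. Our proof
needs only four moments and applies to chaotic eigenfunctions of any symmetric diffusion.
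Without any assumption on higher moments, we also give a necessary and sufficient condition for
asymptotic normality on a fixed chaos as $\theta\to\infty$. For general functionals we prove a second order
Poincar\'e inequality in total variation, based on a commutation relation between the
gradient and the Fleming--Viot semigroups of the Palm distributions.
\end{abstract}

\noindent
{\bf Keywords:} Dirichlet--Ferguson process, Malliavin--Stein method, fourth moment theorem,
Edgeworth expansion, Markov chaos, Fleming--Viot process, second order Poincar\'e inequality

\vspace{0.1cm}
\noindent
{\bf AMS MSC 2020:} 60F05, 60G57, 60H07, 60J60

\section{Introduction}

Let $\zeta$ be a {\em Dirichlet--Ferguson process} (DF process) on a space $\BX$, with a
parameter measure $\rho$ of finite mass $\theta>0$; see \cite{Ferguson73}. Many functionals of
$\zeta$ are nearly Gaussian when $\theta$ is large. In Bayesian statistics this is the regime
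of large samples, because each observation adds a unit atom to $\rho$. In population genetics
it is the regime of high mutation rates \cite{JKK02}.

Peccati \cite{Peccati08} decomposed the square integrable functionals of $\zeta$ into
orthogonal {\em chaoses} $\bF_0,\bF_1,\ldots$. Last and Picker \cite{LastPicker26} built a
Malliavin calculus on this decomposition. Their generator $L$ is that of the Fleming--Viot
process, it has the eigenvalue $-\lambda_n:=-n(\theta+n-1)$ on $\bF_n$, and its square field
operator is given in terms of their gradient $\nabla$ by
\begin{equation}\label{Gamma}
\Gamma(F,W):=\int\nabla_xF\,\nabla_xW\,\zeta(\dd x),\qquad \Gamma(F):=\Gamma(F,F).
\end{equation}
A principal use of such a calculus is normal approximation by Stein's method. For Gaussian
and Poisson processes this has led to two central results, the fourth moment theorem
\cite{NualartPeccati05,NourdinPeccati09,DoeblerPeccati18} and the second order Poincar\'e inequality
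\cite{Chatterjee09,LPS16}. For the DF process, bounds of this kind are available
for linear functionals \cite{FlintTorrisi23}. We prove both results for the DF process,
and the first one with its optimal rate.

Let $Z$ be standard normal and let
$\dtv(F,Z):=\sup_B|\BP(F\in B)-\BP(Z\in B)|$, with $B$ running over the Borel sets.
If $F$ has mean $0$ and variance $1$, we write $\kappa_3:=\BE F^3$ and
$\kappa_4:=\BE F^4-3$. In Section \ref{sec:Edgeworth} we prove an Edgeworth expansion in
total variation. For such $F\in\bF_n$ and $\theta\ge1$ it implies
\begin{equation}\label{intro1}
\big|\dtv(F,Z)-c_0|\kappa_3|\big|\le 12\sqrt n\,\Big(|\kappa_4|+\frac n\theta\Big),
\qquad c_0:=\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}.
\end{equation}
The point is that the right-hand side is linear in $\kappa_4$. The spectral method of Ledoux
\cite{Ledoux12}, developed in \cite{ACP14,BCLT19}, covers general diffusion generators but
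yields the square root of the moment defect. The bounds on Poisson chaos
\cite{DoeblerPeccati18,Zheng26} are of square root order as well. On a fixed Wiener chaos,
Nourdin and Peccati \cite{NourdinPeccati15}, building on \cite{BBNP12}, showed that the true order
is $|\kappa_3|+\kappa_4$, and Mansanarez, Poly and Swan \cite{MPS25} obtained Edgeworth
expansions of all orders. These works use the equivalence of all moments on a Wiener chaos.
No such equivalence holds for the DF process, whose semigroup is not hypercontractive when $\rho$
has infinite support \cite{Stannat00}. Our proof uses only the chain rule and the location of
the spectrum of $F^2$. It therefore gives the linear rate for general diffusion generators too,
which to our knowledge is new. On Wiener chaos it gives an explicit constant of order $\sqrt n$.

Section \ref{sec:lower} is devoted to lower bounds. With $G:=\Gamma(F)/\lambda_n-1$ we show that
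\begin{equation}\label{intro2}
\dtv(F,Z)+\BE\, G^2\I\{G>1\}+\theta^{-1}\;\asymp\;|\kappa_3|+|\kappa_4|+\theta^{-1},
\end{equation}
where the implied constants depend only on $n$. We then drop the assumption of a finite fourth
moment and prove that, as $\theta\to\infty$, standardized elements of $\bF_n$ are asymptotically
normal if and only if $\BE|G|\to0$. Section \ref{sec:examples} treats Dirichlet means and the
homozygosity, and shows that both error terms in \eqref{intro1} are needed.

In Section \ref{sec:commutation} we turn to functionals outside a fixed chaos. Differences
of the gradient intertwine the Fleming--Viot semigroup with the semigroups of the Palm
distributions. In Section \ref{sec:Poincare} we deduce a second order Poincar\'e inequality in total
variation, and apply it to posterior distributions and to a geometric functional.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Dirichlet--Ferguson process}

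Throughout, $\BX$ is a locally compact Polish space, and the $\sigma$-field of the underlying
probability space is generated by $\zeta$. We write $\mu(f):=\int f\,\dd\mu$ and
$\theta^{(k)}:=\theta(\theta+1)\cdots(\theta+k-1)$, and $\|\cdot\|_p$ is the norm of $L^p(\BP)$.
The symbol $\BE^\sigma$ indicates that $\zeta$ has parameter measure $\sigma$. For $\bx\in\BX^k$ we put
$\delta_\bx:=\delta_{x_1}+\cdots+\delta_{x_k}$ and $\BE_\bx:=\BE^{\rho+\delta_\bx}$.
The moment measure $\nu_k:=\BE\zeta^k$ is the law of a P\'olya sequence: given
$x_1,\ldots,x_j$, the next point has law $(\rho+\delta_{x_1}+\cdots+\delta_{x_j})/(\theta+j)$.
For measurable $f\ge0$ we have the Mecke-type equation
\begin{equation}\label{Mecke}
\BE\int f(\zeta,\bx)\,\zeta^k(\dd\bx)=\int\BE_\bx f(\zeta,\bx)\,\nu_k(\dd\bx);
\end{equation}
see \cite[Section 2]{LastPicker26}. We use three further facts from that paper.

\begin{enumerate}
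\item[(A)] \cite[Section 3]{LastPicker26} The space $L^2(\BP)$ is the orthogonal sum of
$\bF_0=\R,\bF_1,\bF_2,\ldots$. If $f\in L^2(\nu_m)$, then $\zeta^m(f)\in\bF_0\oplus\cdots\oplus\bF_m$.
The projection of $F$ onto $\bF_n$ is $\zeta^n(f_n)$, where $f_n$ is a linear combination of Palm
expectations of $F$. In particular, $f_n$ is bounded if $F$ is bounded.
\item[(B)] \cite[Sections 4--6]{LastPicker26} The form $\cE:=\BE\,\Gamma$ with
$\dom(\cE):=\dom(\nabla)$ is a Dirichlet form. Its generator $L$ equals $-\lambda_n$ on $\bF_n$.
If $F_1,\ldots,F_k,W\in\dom(\cE)$ and $\varphi\in C^1(\R^k)$ has bounded partial derivatives, then
$\varphi(F_1,\ldots,F_k)\in\dom(\cE)$ and
\begin{equation}\label{chain}
\Gamma(\varphi(F_1,\ldots,F_k),W)=\sum_{i=1}^k\partial_i\varphi(F_1,\ldots,F_k)\,\Gamma(F_i,W).
\end{equation}
\item[(C)] \cite[Section 5]{LastPicker26} On polynomials, $\nabla$ and $L$ are almost surely the
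differential operators \eqref{pathwise} below.
\end{enumerate}

The Markov semigroup $T_t:=e^{tL}$ is a contraction on each $L^p(\BP)$. Since
$\lambda_1=\theta$, we have the Poincar\'e inequality $\theta\BV W\le\cE(W,W)$ of \cite{Stannat00}.

\subsection{Stein's equation}

Let $C_b^\infty$ be the space of smooth functions on $\R$ that are bounded together with all
their derivatives. The Ornstein--Uhlenbeck semigroup on $\R$ and its generator are
\[
P_tf(x):=\BE f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,Z\big),\qquad \cO f(x):=f''(x)-xf'(x).
\]
We write $P_tf''$ for $P_t(f'')$, so that $(P_tf)''=e^{-2t}P_tf''$. Two Gaussian integrations by parts
and $\BE|Z^2-1|\le1$ give
\begin{equation}\label{smoothing}
\|P_tf''\|_\infty\le(1-e^{-2t})^{-1}\|f\|_\infty,\quad t>0.
\end{equation}
The next lemma is standard. We include the proof for the sake of the constant.

\begin{lemma}\label{l:Stein}
Let $f\in C_b^\infty$ and $\varphi_f:=-\int_0^\infty e^{-t}P_tf'\,\dd t$. Then
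$\varphi_f\in C_b^\infty$, $\varphi_f'(x)-x\varphi_f(x)=f(x)-\BE f(Z)$, and
\begin{equation}\label{Steinbound}
\|\varphi_f'\|_\infty=\Big\|\int_0^\infty e^{-2t}P_tf''\,\dd t\Big\|_\infty\le\sup f-\inf f.
\end{equation}
\end{lemma}
\begin{proof}
The equation follows by integrating $\partial_tP_tf=\cO P_tf$ over $t$. Its bounded solution is
$\varphi_f(x)=-e^{x^2/2}\int_x^\infty(f(y)-\BE f(Z))e^{-y^2/2}\,\dd y$. For $x\ge0$ the number
$p:=xe^{x^2/2}\int_x^\infty e^{-y^2/2}\,\dd y$ lies in $[0,1]$, and
\[
\varphi_f'(x)=f(x)-(1-p)\,\BE f(Z)-p\,\BE[f(Z)\mid Z>x].
\]
The case $x\le0$ is symmetric.
\end{proof}

\section{An Edgeworth expansion}\label{sec:Edgeworth}

Our main result is the following theorem.

\begin{theorem}\label{t:main}
Let $\theta\ge1$ and $n\in\N$. Suppose that $F\in\bF_n$ satisfies $\BE F^2=1$ and $\BE F^4<\infty$. Then
\begin{equation}\label{Delta}
\Delta(F):=\sup_B\Big|\BP(F\in B)-\BE\,\I_B(Z)\Big(1+\frac{\kappa_3}6(Z^3-3Z)\Big)\Big|
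\le12\sqrt n\,\Big(|\kappa_4|+\frac n\theta\Big).
\end{equation}
\end{theorem}

Since $\BE|Z^3-3Z|=12c_0$, the theorem implies \eqref{intro1}.

We prove it in a more general setting. A {\em diffusion structure} is a symmetric Dirichlet form
$\cE$ on the $L^2$-space of a probability space, with generator $L$, such that $\cE=\BE\,\Gamma$
for a symmetric, positive semi-definite, bilinear map
$\Gamma\colon\dom(\cE)^2\to L^1(\BP)$ satisfying the chain rule \eqref{chain}.
Let $b\in(0,1]$ and $\eta\in[0,1]$. We call $F\in L^4(\BP)$ {\em $(b,\eta)$-chaotic} if
$\BE F^2=1$, $LF=-\lambda F$ for some $\lambda>0$, and there is a finite decomposition
\begin{equation}\label{chaotic}
F^2-1=\sum_jY_j,\qquad LY_j=-2\lambda(1-u_j)Y_j,\qquad u_j\in[-\eta,\eta]\cup[b,1],
\end{equation}
with distinct $u_j$. The $Y_j$ are then orthogonal and centred. Thus each eigenvalue of $-L$
occurring in $F^2$ is either close to $2\lambda$ or a definite distance below it. This is a variant of the
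notions of chaos in \cite{Ledoux12,ACP14,BCLT19}.

\begin{theorem}\label{t:general}
If $F$ is $(b,\eta)$-chaotic in a diffusion structure, then
\[
\Delta(F)\le\Big(9+\frac3{2\sqrt b}\Big)(|\kappa_4|+\eta).
\]
\end{theorem}

Theorem \ref{t:main} follows from Theorem \ref{t:general} and the next lemma.

\begin{lemma}\label{l:DFchaotic}
Under the assumptions of Theorem \ref{t:main}, $F$ is $(b,\eta)$-chaotic with
\[
b=\frac1{4n},\qquad\eta=\frac n{\theta+n-1},\qquad u_j=1-\frac{\lambda_j}{2\lambda_n},\quad j=1,\ldots,2n.
\]
Moreover, $1/\theta\le\eta\le\min\{1,n/\theta\}$.
\end{lemma}
\begin{proof}
By (A), the variables $\zeta^m(f)\in\bF_m$ with bounded $f$ are dense in $\bF_m$.
Let $F_k\in\bF_n$ be of this form with $F_k\to F$ in $L^2(\BP)$. Then
$F_k^2\in\bF_0\oplus\cdots\oplus\bF_{2n}$ and $F_k^2\to F^2$ in $L^1(\BP)$. For $m>2n$ it follows that $F^2$ is
orthogonal to the bounded elements of $\bF_m$, and hence to $\bF_m$. So we can take for
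$Y_j$ the projection of $F^2$ onto $\bF_j$. For $j\le2n$,
\[
u_j=1-\frac j{2n}-\frac{j(j-n)}{2n(\theta+n-1)}\ge1-\frac j{2n}-\eta,
\]
with equality for $j=2n$. If $\eta\le b$, then $u_j\ge b$ for all $j<2n$. If $\eta>b$, then
$[-\eta,\eta]\cup[b,1]=[-\eta,1]$. The bounds on $\eta$ follow from $\theta\ge1$.
\end{proof}

\begin{remark}\label{r:other}\rm
Standardized elements of the $n$-th Wiener chaos are $(1/n,0)$-chaotic. Standardized
eigenfunctions of degree $n$ of a product of Laguerre operators are $(1/(2n),0)$-chaotic,
whatever the parameters. The Laplacian on the sphere $S^d$ has the eigenvalues $-\lambda_j$ with
$\theta=d$. Hence \eqref{Delta} holds with $\theta=d$ for every standardized spherical harmonic of degree $n$.
\end{remark}

The proof of Theorem \ref{t:general} takes the rest of this section. We fix a $(b,\eta)$-chaotic $F$ and put
\[
\tau:=\Gamma(F)/\lambda,\qquad G:=\tau-1,\qquad\varepsilon:=|\kappa_4|+\eta.
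\]
Note that $\BE F=\BE G=0$ and $G\ge-1$. Let $W\in\dom(\cE)$ be bounded, and let $\varphi\in C^1(\R)$ be
bounded with bounded derivative. Computing $\cE(F,W\varphi(F))$ by the chain rule gives
\begin{equation}\label{ibp}
\BE FW\varphi(F)=\BE\,\tau W\varphi'(F)+\lambda^{-1}\BE\,\varphi(F)\Gamma(F,W).
\end{equation}
For $W=1$ this is the basic identity of the Malliavin--Stein method \cite{NourdinPeccati09,Ledoux12},
\begin{equation}\label{Steinid}
\BE\big(F\varphi(F)-\varphi'(F)\big)=\BE\,G\varphi'(F).
\end{equation}
Neither identity requires more than $LF=-\lambda F$.

\begin{lemma}\label{l:identities}
We have $G=\sum_ju_jY_j$, $\BE GF=\kappa_3/2$ and $\BE GF^2=\kappa_4/3$. Moreover,
\begin{equation}\label{genid}
\cE(W,\psi(F))=-\lambda\,\BE\,W\big(\cO\psi(F)+G\psi''(F)\big),\quad W\in\dom(\cE),\ \psi\in C_b^\infty.
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi_R(x):=R\tanh(x/R)$ and let $W\in\dom(\cE)$ be bounded. Since $F^2\in\dom(L)$, we can apply the
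chain rule to $\chi_R(F^2)$ both as a function of $F^2$ and as a function of $F$. This shows that
$2F\,\Gamma(F,W)=\Gamma(F^2,W)\in L^1(\BP)$. Taking $\varphi=\chi_R$ in \eqref{ibp} and letting $R\to\infty$, we get
\[
\BE F^2W=\BE\,\tau W-(2\lambda)^{-1}\BE\,W L(F^2).
\]
Every bounded random variable is a bounded almost sure limit of such $W$. Hence
$\tau=F^2+(2\lambda)^{-1}L(F^2)$, which is the first assertion. In particular $\tau\in L^2(\BP)$.
The next two assertions follow from \eqref{Steinid} with $\varphi=\chi_R^2$ and $\varphi=\chi_R^3$, by dominated convergence.
For bounded $W$, equation \eqref{genid} is \eqref{ibp} with $\varphi=\psi'$. For general $W$ we apply it to
$\chi_R(W)$ and let $R\to\infty$.
\end{proof}

We now separate the two parts of the spectrum in \eqref{chaotic}. Define
\[
V_t:=\sum_{j:u_j\ge b}e^{-2u_jt}u_jY_j,\qquad G_1:=V_0,\qquad G_0:=G-G_1,\qquad
q:=\sum_{j:u_j\ge b}u_j\|Y_j\|_2^2.
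\]

\begin{lemma}\label{l:spectral}
Let $a:=\kappa_4+2=\BV F^2$. Then
\begin{equation}\label{spec1}
|q-\kappa_4/3|\le\eta a,\qquad\|G_0\|_2\le\eta\sqrt a,\qquad\|G_1\|_2^2\le q,\qquad
\int_0^\infty\|V_t\|_2\,\dd t\le\frac{\sqrt q}{2\sqrt b}.
\end{equation}
In particular,
\begin{equation}\label{spec2}
q\le2\varepsilon,\qquad\|G_0\|_2\le\tfrac32\varepsilon,\qquad\|G\|_2^2\le4\varepsilon.
\end{equation}
\end{lemma}
\begin{proof}
We have $\sum_j\|Y_j\|_2^2=a$ and, by Lemma \ref{l:identities}, $\sum_ju_j\|Y_j\|_2^2=\kappa_4/3$.
Since $|u_j|\le\eta$ whenever $u_j<b$, the first three bounds follow. By the Cauchy--Schwarz inequality,
\[
\Big(\int_0^\infty\|V_t\|_2\,\dd t\Big)^2\le\frac1{2b}\int_0^\infty e^{2bt}\|V_t\|_2^2\,\dd t
=\frac1{2b}\sum_{j:u_j\ge b}\frac{u_j^2\|Y_j\|_2^2}{4u_j-2b}\le\frac q{4b}.
\]
For \eqref{spec2} we use $\eta a\le|\kappa_4|+2\eta$, $\sqrt a\le(a+1)/2$ and $\|G\|_2^2\le q+\eta^2a$.
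\end{proof}

The usual argument bounds the right-hand side of \eqref{Steinid} by $\|G\|_2\le2\sqrt\varepsilon$.
To do better we exploit the following observation. If $G$ were zero, then by \eqref{genid} the
$k$-th Hermite polynomial of $F$ would be an eigenfunction with eigenvalue $-k\lambda$.
The eigenvalues occurring in $G_1$ are smaller than $2\lambda$ in modulus, so that $G_1$ could only
be correlated with the linear part of a function of $F$. The error in this reasoning is itself
of order $G$. The next proposition gives the exact formula.

\begin{proposition}\label{p:key}
For every $h\in C_b^\infty$,
\begin{equation}\label{key}
\BE\,G_1h(F)=\BE h'(Z)\,\BE G_1F+\int_0^\infty\BE\big[G\,V_t\,(P_th'')(F)\big]\,\dd t.
\end{equation}
\end{proposition}
\begin{proof}
Fix $j$ with $u_j\ge b$. Let $s:=2(1-u_j)<2$ and $g(t):=e^{st}\,\BE\,Y_jP_th(F)$. Equation
\eqref{genid} with $W=Y_j$ and $\psi=P_th$ reads
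\[
\BE\,Y_j\,\big((\cO+s)P_th\big)(F)=-e^{-2t}\,\BE\,Y_jG\,(P_th'')(F).
\]
Since $|\partial_tP_th(x)|$ is bounded by a multiple of $1+|x|$, we may differentiate under the
expectation. This gives
\[
g'(t)=-e^{-2u_jt}\,\BE\,Y_jG\,(P_th'')(F).
\]
By Taylor's formula, uniformly in $x\in\R$ and $t\ge0$,
\[
P_th(x)=\BE h(Z)+e^{-t}x\,\BE h'(Z)+O\big(e^{-2t}(1+x^2)\big).
\]
Now $\BE Y_j=0$ and $\BE|Y_j|(1+F^2)<\infty$, while $\BE Y_jF=0$ unless $s=1$. As $s<2$, it follows that
$g(t)\to\BE h'(Z)\,\BE Y_jF$ for $t\to\infty$. We integrate $g'$ over $(0,\infty)$, multiply by $u_j$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
By regularity of finite Borel measures, we may replace $\I_B$ in \eqref{Delta} by a function
$f\in C_b^\infty$ with values in $[0,1]$. Let $h:=-\varphi_f'=\int_0^\infty e^{-2t}P_tf''\,\dd t$.
By Lemma \ref{l:Stein} and \eqref{Steinid}, we have $|h|\le1$ and
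\[
\BE f(F)-\BE f(Z)=\BE\,Gh(F).
\]
Further, $h_1:=\BE h'(Z)=\frac13\BE f'''(Z)=\frac13\BE f(Z)(Z^3-3Z)$ and $|h_1|=|\BE Zh(Z)|\le1$.
Let $J$ be the integral in \eqref{key}. Since $\BE GF=\kappa_3/2$, Proposition \ref{p:key} yields
\begin{equation}\label{expansion}
\BE f(F)-\BE f(Z)-\frac{\kappa_3}6\BE f(Z)(Z^3-3Z)=J+\BE\,G_0\big(h(F)-h_1F\big).
\end{equation}
The last term has modulus at most $2\|G_0\|_2\le3\varepsilon$.

The bound \eqref{smoothing} is not integrable at $t=0$, so we split $J$ as
\[
J=\BE\Big[GG_1\int_0^\infty e^{-2t}(P_th'')(F)\,\dd t\Big]
+\int_0^\infty\BE\big[G\,(V_t-e^{-2t}G_1)\,(P_th'')(F)\big]\,\dd t.
\]
By \eqref{Steinbound}, applied to $h$, the first term has modulus at most $2\|G\|_2\|G_1\|_2$.
For $u\in[0,1]$ we have $0\le e^{-2ut}-e^{-2t}\le(1-e^{-2t})e^{-2ut}$. By orthogonality,
\[
\|V_t-e^{-2t}G_1\|_2\le(1-e^{-2t})\|V_t\|_2,
\]
and this factor cancels the singularity in \eqref{smoothing}. Lemma \ref{l:spectral} now gives
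\[
|J|\le\|G\|_2\Big(2\|G_1\|_2+\int_0^\infty\|V_t\|_2\,\dd t\Big)
\le\sqrt8\,\Big(2+\frac1{2\sqrt b}\Big)\varepsilon.
\]
Inserting this into \eqref{expansion} and using $\sqrt8\le3$ completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section $C$ denotes absolute constants, while $C_b$ and $C_n$ depend only on their index.
We use a truncation of the square function. Fix an even $\chi\in C^\infty(\R)$ which equals $1$ on
$[-1,1]$ and vanishes outside $[-2,2]$. For $R\ge1$ let
\[
\phi_R(x):=\tfrac13x^3\chi(x/R),\qquad w_R:=\phi_R',\qquad k_R(x):=x\phi_R(x)-\phi_R'(x).
\]
Then $w_R$ is even and equals $x^2$ on $[-R,R]$. We have $|w_R(x)|\le C\min\{x^2,R^2\}$, $|w_R''|\le C$,
$|k_R|\le CR^4$ and $\BE k_R(Z)=0$. Hence \eqref{Steinid} gives
\begin{equation}\label{truncated}
|\BE\,Gw_R(F)|=|\BE k_R(F)-\BE k_R(Z)|\le CR^4\,\dtv(F,Z).
\end{equation}

\subsection{The order of the total variation distance}

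Without hypercontractivity, a very rare and very large value of $F$ can inflate $\kappa_4$ while
hardly affecting $\dtv(F,Z)$. The next theorem shows that the Lindeberg term
\[
\ell(F):=\BE\,G^2\I\{G>1\}
\]
accounts for this effect. Together with Lemma \ref{l:DFchaotic} it proves \eqref{intro2}.

\begin{theorem}\label{t:twosided}
If $F$ is $(b,\eta)$-chaotic in a diffusion structure, then
\[
C_b^{-1}\big(|\kappa_3|+|\kappa_4|+\eta\big)\le\dtv(F,Z)+\ell(F)+\eta\le C_b\big(|\kappa_3|+|\kappa_4|+\eta\big).
\]
\end{theorem}

In place of hypercontractivity we use the following inequality of Hardy type.

\begin{lemma}\label{l:Hardy}
If $F$ is $(b,\eta)$-chaotic, then $\BE\,F^2G^2\I\{G\le1\}\le C\|G\|_2^2$.
\end{lemma}
\begin{proof}
Fix $\beta\in C^1(\R)$ with support in $[-2,2]$ and $\beta(x)=x$ on $[-1,1]$. Let $U:=\beta(G)$, so that $|U|\le C|G|$.
Since $\tau\le3$ wherever $\beta(G)$ or $\beta'(G)$ is non-zero, we have $\tau U^2\le CG^2$ and
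\[
|\Gamma(F,U)|=|\beta'(G)\Gamma(F,G)|\le C\sqrt{\lambda\,\Gamma(G)}.
\]
Moreover $\BE\,\Gamma(G)\le4\lambda\|G\|_2^2$, because $2(1-u_j)\le4$. We take $W=U^2$ and
$\varphi(x)=R\tanh(x/R)$ in \eqref{ibp} and let $R\to\infty$. This gives
\[
\|FU\|_2^2=\BE\,\tau U^2+2\lambda^{-1}\BE\,FU\,\Gamma(F,U)\le C\|G\|_2^2+C\|FU\|_2\|G\|_2.
\]
Hence $\|FU\|_2\le C\|G\|_2$. Since $G\ge-1$, we have $U=G$ on $\{G\le1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:twosided}]
Write $d:=\dtv(F,Z)$ and $\ell:=\ell(F)$. The upper bound follows from Theorem \ref{t:general} and
$\ell\le\|G\|_2^2\le4\varepsilon$. The same theorem gives $c_0|\kappa_3|\le d+C_b\varepsilon$. It therefore remains to show that
$|\kappa_4|\le C_b(d+\ell+\eta)$.

From $\BE F^4=3\BE\,\tau F^2$ and the Cauchy--Schwarz inequality we get
$a+1=\BE F^4\le9\BE\tau^2\le9(2+\ell)$. By \eqref{spec1},
\begin{equation}\label{small}
\max\big\{\eta a,\ \|G_0\|_2,\ \|G_0\|_2^2\big\}\le\eta(a+1)\le18\eta+9\ell.
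\end{equation}
Now apply \eqref{key} with $h=w_R$. Since $\BE w_R'(Z)=0$ and $2\int_0^\infty\BE\,GV_t\,\dd t=q$,
\begin{equation}\label{qformula}
q=\BE\,G_1w_R(F)+\int_0^\infty\BE\big[G\,V_t\,P_t(2-w_R'')(F)\big]\,\dd t.
\end{equation}
The function $2-w_R''$ is bounded by $C$ and vanishes on $[-R,R]$. By Chebyshev's inequality,
$|P_t(2-w_R'')(x)|^2\le C\min\{1,(1+x^2)/R^2\}$. Splitting according to whether $G>1$ and using
Lemma \ref{l:Hardy}, we obtain
\[
\big\|G\,P_t(2-w_R'')(F)\big\|_2^2\le C\big(\ell+R^{-2}\|G\|_2^2\big),\quad t\ge0.
\]
We insert this into \eqref{qformula} and use \eqref{truncated}, \eqref{spec1} and $xy\le x^2/4+y^2$. The result is
\[
q\le CR^4d+CR^2\|G_0\|_2+\frac q4+\frac Cb\Big(\ell+\frac{q+\|G_0\|_2^2}{R^2}\Big).
\]
Choose $R=R(b)$ such that $C/(bR^2)\le1/4$. Then \eqref{small} shows that $q\le C_b(d+\ell+\eta)$.
Since $|\kappa_4|\le3q+3\eta a$, the proof is complete.
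\end{proof}

\begin{remark}\rm
On the $n$-th Wiener chaos we have $\eta=0$, and hypercontractivity gives
$\ell(F)\le\BE G^4\le C_n\kappa_4^2$. For small $\kappa_4$ the Lindeberg term can then be omitted, and
Theorem \ref{t:twosided} becomes the optimal fourth moment theorem of \cite{NourdinPeccati15}.
\end{remark}

\subsection{A criterion without moment assumptions}

We return to the DF process. An element of $\bF_n$ need not have any moment of order greater than two.
Nevertheless, the Malliavin--Stein bound can always be reversed.

\begin{theorem}\label{t:inverse}
Let $\theta\ge1$ and $n\in\N$, and let $F\in\bF_n$ satisfy $\BE F^2=1$. Put $G:=\Gamma(F)/\lambda_n-1$ and $d:=\dtv(F,Z)$. Then
\[
d\le\BE|G|\le C_n\big(\sqrt d\,\log(e/d)+\theta^{-1/2}\big),
\]
where $\sqrt d\,\log(e/d):=0$ if $d=0$.
\end{theorem}
\begin{proof}
The first inequality follows from \eqref{Steinid} and Lemma \ref{l:Stein}. For the second we express
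the spectral information on $F^2$ by an operator that is bounded on $L^1(\BP)$.

Let $\eta$ and $u_j$ be as in Lemma \ref{l:DFchaotic}. The numbers $s_j:=\lambda_j/\lambda_n$, $1\le j\le2n$, lie in $[0,4]$, and
$s_{j+1}-s_j=(\theta+2j)/\lambda_n\ge n^{-2}$. Also $0\le u_j+\eta\le2$. Lagrange interpolation therefore gives a polynomial $p$ of
degree less than $2n$, with coefficients bounded by $C_n$, such that $p(e^{-s_j})=\sqrt{u_j+\eta}$ for all $j$.
The operator $Q:=p(T_{1/\lambda_n})$ is symmetric and has norm at most $C_n$ on $L^1(\BP)$ and on $L^2(\BP)$.
With $Y:=F^2-1$ we claim that
\begin{equation}\label{Qid}
Q^2Y=G+\eta Y.
\end{equation}
For bounded $F$ this follows from Lemmas \ref{l:DFchaotic} and \ref{l:identities}. In general we approximate $F$ in
$L^2(\BP)$ by bounded standardized $F_k\in\bF_n$. Then $F_k^2\to F^2$ in $L^1(\BP)$. Since
$\BE\,\Gamma(F_k-F)=\lambda_n\|F_k-F\|_2^2$, also $\Gamma(F_k)\to\Gamma(F)$ in $L^1(\BP)$. This proves \eqref{Qid}.

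Let $R\ge1$ and $\delta:=d+e^{-R^2/8}$. Write $Y=Y'+Y''$ with $Y':=w_R(F)-1$. Then $|Y'|\le CR^2$ and
$|Y''|\le C(F^2-R^2/2)_+$. Comparing the expectations of $(w_R-1)^2$ and of $\min\{x^2,R^2/2\}$ under the laws of
$F$ and $Z$, and using $\BE F^2=\BE Z^2$, we get
\[
\|Y'\|_2^2\le C+CR^4d,\qquad\|Y''\|_1\le C\big(\BE(Z^2-R^2/2)_++R^2d\big)\le CR^2\delta.
\]
By \eqref{Qid} and \eqref{truncated},
\[
\|QY'\|_2^2=\BE\,Y'G+\eta\,\BE\,Y'(Y'+Y'')-\BE\,Y'Q^2Y''\le C_n(R^4\delta+\eta).
\]
Since $G=Q(QY')+Q^2Y''-\eta Y$ and $\|Y\|_1\le2$, we conclude that
\begin{equation}\label{inverseR}
\BE|G|\le C_n\big(R^2\sqrt\delta+\sqrt\eta\big).
\end{equation}
We choose $R^2=8\log(e/d)$, or let $R\to\infty$ if $d=0$.
\end{proof}

The resulting criterion is the counterpart of the one of Nualart and Ortiz-Latorre \cite{NualartOrtiz08}
for Wiener chaos.

\begin{corollary}\label{c:criterion}
Fix $n\in\N$. For $k\in\N$ let $F_k$ be a standardized element of the $n$-th chaos of a DF process whose parameter
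measure has mass $\theta_k$, where $\theta_k\to\infty$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $F_k\to Z$ in distribution;
\item[\rm(ii)] $\dtv(F_k,Z)\to0$;
\item[\rm(iii)] $\BE\big|\Gamma(F_k)/\BE\,\Gamma(F_k)-1\big|\to0$.
\end{enumerate}
They hold if $\BE F_k^4\to3$.
\end{corollary}
\begin{proof}
By Theorem \ref{t:inverse}, (iii) implies (ii), and (ii) implies (i). In the proof of \eqref{inverseR}, the distance $d$
served only to compare the expectations of three bounded continuous functions depending on $R$.
Under (i), the upper limit in (iii) is thus at most $C_nR^2e^{-R^2/16}$ for every $R\ge1$, and so it is zero.
The last assertion follows from \eqref{spec2}.
\end{proof}

\section{Examples}\label{sec:examples}

To compute moments we write $\zeta=\xi/\xi(\BX)$, where $\xi$ is a Gamma random measure with shape measure $\rho$.
The total mass $\xi(\BX)$ is independent of $\zeta$ and has $k$-th moment $\theta^{(k)}$.

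\begin{example}\label{ex:mean}\rm
Let $\theta\ge1$ and $m_k:=\rho(f^k)/\theta$, and assume that $m_1=0$, $m_2=1$ and $m_4<\infty$. Then
$F:=\sqrt{\theta+1}\,\zeta(f)\in\bF_1$ is standardized. The $k$-th cumulant of $\xi(f)$ is $(k-1)!\,\theta m_k$, so that
\begin{equation}\label{meancum}
\kappa_3=\frac{2m_3\sqrt{\theta+1}}{\theta+2},\qquad
\kappa_4=\frac{6\big((\theta+1)m_4-2\theta-3\big)}{(\theta+2)(\theta+3)}.
\end{equation}
As $m_4\ge1$, we have $|\kappa_4|\le6m_4/\theta$, and Theorem \ref{t:main} gives
\[
\Delta(F)\le84\,m_4/\theta.
\]
Taking for $\rho$ a posterior parameter, we obtain an Edgeworth expansion for the posterior law of a mean,
valid for every sample. An asymptotic expansion of the distribution function is due to Weng \cite{Weng89}.
\end{example}

\begin{example}\rm
Let $\rho$ be diffuse and let $S:=\sum_x\zeta(\{x\})^2$ be the homozygosity. It is the $\zeta^2$-measure of the diagonal,
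and it is uncorrelated with each $\zeta(f)$ because the sizes and the locations of the atoms are independent.
Thus $F:=(S-\BE S)/\sqrt{\BV S}$ lies in $\bF_2$. The sum $A$ of the squared atom sizes of $\xi$ has $k$-th cumulant
$(2k-1)!\,\theta$, and $\BE S^k=\BE A^k/\theta^{(2k)}$. Expanding in $1/\theta$, we find that the second, third and fourth
central moments of $S/\BE S$ are
\[
2\theta^{-1}+O(\theta^{-2}),\qquad32\theta^{-2}+O(\theta^{-3}),\qquad12\theta^{-2}+O(\theta^{-3}).
\]
Hence $\kappa_3=8\sqrt2\,\theta^{-1/2}+O(\theta^{-3/2})$ and $\kappa_4=O(\theta^{-1})$. By \eqref{intro1},
\[
\dtv(F,Z)=8\sqrt2\,c_0\,\theta^{-1/2}+O(\theta^{-1}).
\]
This gives the exact asymptotic error in the central limit theorem for $S$; see \cite{JKK02}.
\end{example}

\begin{example}\rm
Both terms on the right-hand side of \eqref{Delta} are needed. We use Example \ref{ex:mean} with a diffuse $\rho$ and a
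symmetrically distributed $f$, so that $\kappa_3=0$ and $\Delta(F)=\dtv(F,Z)$.

First let $f$ be a multiple of $\I_{B_+}-\I_{B_-}$, where $B_\pm$ are disjoint with $\rho(B_\pm)=m\ge1$. As $\theta\to\infty$ we have
$\kappa_4\to3/m$ and $\BE\cos F\to(1+1/(2m))^{-m}$. This differs from $\BE\cos Z=e^{-1/2}$ by a quantity of order $1/m$.
So the linear dependence on $\kappa_4$ cannot be improved.

Next let $\theta$ be large, $\rho(B_\pm)=1/(4\theta)$ and $f=\pm\sqrt\theta$ on $B_\pm$. These sets contribute $1/(2\theta)$ to $m_2$ and
$1/2$ to $m_4$. On the remaining set $B_0$ we let $f$ have a symmetric three-point distribution, chosen such that $m_2=1$ and
$m_4=(2\theta+3)/(\theta+1)$. Then $\kappa_3=\kappa_4=0$ by \eqref{meancum}. Put $R:=2\sqrt{\log\theta}$. The beta density of $\zeta(B_+)$
shows that $\theta\zeta(B_+)\ge R+1$ has probability at least $c\,\theta^{-1}e^{-2R}$ for some $c>0$. Given this event, we have
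$\theta\zeta(B_-)\le1$ and $\zeta(f\I_{B_0})\ge0$ with probability at least $1/4$, by Markov's inequality and symmetry.
In that case $F\ge R$. Since $\BP(Z\ge R)\le\theta^{-2}$, we obtain $\dtv(F,Z)\ge\theta^{-1-o(1)}$.
So the exponent of $\theta$ cannot be improved either.
\end{example}

\section{A commutation relation}\label{sec:commutation}

A {\em polynomial} is a linear combination of functions $\mu\mapsto\mu(f_1)\cdots\mu(f_m)$, $m\ge0$, with bounded measurable
$f_i$. We regard it as a function of a finite signed measure $\mu$, and write $\partial_x$ for the derivative in the direction
$\delta_x$. For a finite measure $\sigma\ne0$ define
\begin{equation}\label{pathwise}
\begin{split}
\nabla_xF&:=\partial_xF-\int\partial_zF\,\mu(\dd z),\\
L^\sigma F&:=\int\partial_z^2F\,\mu(\dd z)-\iint\partial_z\partial_{z'}F\,\mu(\dd z)\,\mu(\dd z')+\int\nabla_zF\,\sigma(\dd z).
\end{split}
\end{equation}
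By (C), these are the gradient and the generator for the parameter measure $\sigma$. For a pair $\bx=(x,x')\in\BX^2$ let
\[
D_\bx:=\nabla_x-\nabla_{x'}=\partial_x-\partial_{x'}.
\]
Then $\Gamma(F,W)=\frac12\int D_\bx F\,D_\bx W\,\zeta^2(\dd\bx)$.

The products $\prod_k\mu(\prod_{i\in I_k}f_i)$ over disjoint sets $I_k\subset\{1,\ldots,m\}$ span a finite-dimensional space which is
invariant under all $L^\sigma$ and all $\partial_x$. So $T_t^\sigma:=\exp(tL^\sigma)$ is defined pointwise on polynomials. This matters
because distinct Palm distributions can be mutually singular. The operator $L^\rho+\lambda_m$ lowers the degree of a polynomial of
degree $m$. Hence every polynomial is a finite sum $F=\sum_kF_k$ of polynomials with $L^\rho F_k=-\lambda_kF_k$ and
$\deg F_k\le k$, and $F_k(\zeta)$ is the projection of $F(\zeta)$ onto $\bF_k$.

The next proposition replaces Mehler's formula. Its first part extends the rule for differentiating Jacobi polynomials;
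derivatives of the Wright--Fisher semigroup are treated in a similar way in \cite{Ethier76}. The second part rests on the duality of the
Fleming--Viot process with a death process \cite{BEG00,PRS16}, of which we include a short proof.

\begin{proposition}\label{p:commutation}
Let $F$ be a polynomial and $t\ge0$. For all $\bx,\bz\in\BX^2$,
\begin{equation}\label{commutation}
D_\bx T_t^\rho F=e^{-\theta t}\,T_t^{\rho+\delta_\bx}D_\bx F,\qquad
D_\bz D_\bx T_t^\rho F=e^{-2(\theta+1)t}\,T_t^{\rho+\delta_\bx+\delta_\bz}D_\bz D_\bx F.
\end{equation}
Moreover, let $y_1,\ldots,y_k\in\BX$ and put $\sigma_I:=\sigma+\sum_{i\in I}\delta_{y_i}$ for $I\subset K:=\{1,\ldots,k\}$. Then
\begin{equation}\label{Palmbound}
\BE^{\sigma_K}(T_t^\sigma F)^4\le\max_{I\subset K}\BE^{\sigma_I}F^4.
\end{equation}
\end{proposition}
\begin{proof}
Differentiating \eqref{pathwise} gives
\[
\partial_xL^\rho F=L^\rho\partial_xF+\partial_x^2F-2\int\partial_z\partial_xF\,\mu(\dd z)-\theta\,\partial_xF.
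\]
Since $\partial_x^2-\partial_{x'}^2=(\partial_x+\partial_{x'})D_\bx$, it follows that
\begin{equation}\label{gencomm}
D_\bx L^\rho=(L^\rho+\nabla_x+\nabla_{x'}-\theta)D_\bx=(L^{\rho+\delta_\bx}-\theta)D_\bx.
\end{equation}
Exponentiating gives the first identity in \eqref{commutation}, and applying it twice gives the second.

We have $(T_t^\sigma F)^4\le T_t^\sigma(F^4)$ at every probability measure $\mu$. If the $f_i$ take finitely many values, this is
Jensen's inequality for the Markov semigroup of a Wright--Fisher diffusion \cite{Ethier76}. The general case follows by uniform
approximation of the $f_i$. It remains to bound $a_K(t)$, where $a_I(t):=\BE^{\sigma_I}T_t^\sigma(F^4)$.

Let $\Phi$ be a polynomial, $\alpha$ a measure of mass $m\in(0,\infty)$ and $y\in\BX$. A DF process with parameter $\alpha+\delta_y$ can be
written as $(1-U)\zeta'+U\delta_y$, where $\zeta'$ has parameter $\alpha$ and $U$ is independent with density $m(1-u)^{m-1}$ on $[0,1]$.
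At the measure $(1-u)\zeta'+u\delta_y$ we have $\nabla_y\Phi=(1-u)\frac{\dd}{\dd u}\Phi$. Integration by parts in $u$ gives
\[
\BE^{\alpha+\delta_y}\nabla_y\Phi=m\big(\BE^{\alpha+\delta_y}\Phi-\BE^\alpha\Phi\big).
\]
Since $L^\sigma=L^{\sigma_I}-\sum_{i\in I}\nabla_{y_i}$ and $\BE^{\sigma_I}L^{\sigma_I}\Phi=0$, we obtain
\[
a_I'(t)=\big(\sigma(\BX)+|I|-1\big)\sum_{i\in I}\big(a_{I\setminus\{i\}}(t)-a_I(t)\big).
\]
This is the backward equation of a Markov chain on the subsets of $K$. Hence $a_K(t)\le\max_Ia_I(0)$.
\end{proof}

Let $\|DF\|_p^p:=\BE\int|D_\bx F|^p\,\zeta^2(\dd\bx)$ and $\|D^2F\|_p^p:=\BE\int|D_\bz D_\bx F|^p\,\zeta^4(\dd(\bx,\bz))$.
The identities in the next lemma correspond to the isometries in \cite[Sections 4 and 9]{LastPicker26}.

\begin{lemma}\label{l:variance}
For every polynomial $F$,
\begin{equation}\label{isometry}
\|DF\|_2^2=2\sum_k\lambda_k\|F_k\|_2^2,\qquad\|D^2F\|_2^2=4\sum_k\lambda_k(\lambda_k-\theta)\|F_k\|_2^2.
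\end{equation}
Furthermore,
\begin{align}
\theta\BV F&\ge\frac12\|DF\|_2^2-\frac{\|D^2F\|_2^2}{8(\theta+1)},\label{var1}\\
\BV F&\ge\frac1{8(\theta+1)(\theta+2)}\int\big(\BE_{(\bx,\bz)}D_\bz D_\bx F\big)^2\,\nu_4(\dd(\bx,\bz)).\label{var2}
\end{align}
\end{lemma}
\begin{proof}
The first identity is $\|DF\|_2^2=2\cE(F,F)$. By \eqref{Mecke}, the same identity under $\BE_\bx$, and \eqref{gencomm},
\[
\|D^2F\|_2^2=-2\int\BE_\bx\big[D_\bx F\;L^{\rho+\delta_\bx}D_\bx F\big]\,\nu_2(\dd\bx)=-4\,\cE\big(F,(L+\theta)F\big),
\]
which is the second. Inequality \eqref{var1} follows because $\lambda_1=\theta$ and $\lambda_k\ge\lambda_2=2(\theta+1)$ for $k\ge2$.
By \eqref{gencomm}, $D_\bz D_\bx F_k$ is an eigenfunction of $L^{\rho+\delta_\bx+\delta_\bz}$ with eigenvalue $\lambda_2-\lambda_k$.
It is therefore centred under $\BE_{(\bx,\bz)}$ for $k\ne2$, while for $k=2$ it is constant. So the integral in \eqref{var2} equals
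$\|D^2F_2\|_2^2=8(\theta+1)(\theta+2)\|F_2\|_2^2$.
\end{proof}

\section{A second order Poincar\'e inequality}\label{sec:Poincare}

Let $\BD$ be the completion of the polynomials under the norm $\|F\|_2+\|DF\|_4+\|D^2F\|_4$. By \eqref{isometry}, a Cauchy sequence that
tends to $0$ in $L^2(\BP)$ tends to $0$ in this norm. So $\BD$ is a subspace of $L^2(\BP)$ on which $DF$ and $D^2F$ are well defined,
and \eqref{var1} and \eqref{var2} extend to $\BD$ by continuity.

Given three pairs $(\bx,\by,\bz)\in\BX^6$, we put
\[
[D_\bx F]:=\max_{\mathbf w}\big(\BE_{\mathbf w}(D_\bx F)^4\big)^{1/4},
\]
where $\mathbf w$ runs over the $16$ subtuples of $(\bx,\by,\bz)$ that contain $\bx$. We define $[D_\bz D_\bx F]$ in the same way, using
the $4$ subtuples that contain $\bx$ and $\bz$, and likewise with $\by$ in place of $\bx$. Let
\[
\gamma_1:=\|DF\|_4^2,\qquad
\gamma_2:=\Big(\int[D_\bz D_\bx F]\,[D_\bz D_\by F]\,[D_\bx F]\,[D_\by F]\;\nu_6(\dd(\bx,\by,\bz))\Big)^{1/2}.
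\]
By \eqref{Mecke} we have $\int[D_\bx F]^4\,\dd\nu_6\le16\|DF\|_4^4$ and $\int[D_\bz D_\bx F]^4\,\dd\nu_6\le4\|D^2F\|_4^4$. H\"older's inequality
then shows that $\gamma_2$ is a continuous function of $F\in\BD$, and that
\begin{equation}\label{gamma2}
\gamma_2\le\sqrt8\,\|DF\|_4\|D^2F\|_4.
\end{equation}
We write $\hat F:=(F-\BE F)/\sqrt{\BV F}$.

\begin{theorem}\label{t:Poincare}
Let $\theta>0$, and let $F\in\BD$ have positive variance. Then
\begin{equation}\label{secondorder}
\dtv(\hat F,Z)\le\frac{\gamma_1+\gamma_2}{\theta^{3/2}\BV F}.
\end{equation}
\end{theorem}
\begin{proof}
The left-hand side is lower semicontinuous on $\BD$ and the right-hand side is continuous. So we may assume that $F$ is a polynomial
with mean $0$ and variance $1$. Then $M:=\int_0^\infty T_t^\rho F\,\dd t=\sum_{k\ge1}F_k/\lambda_k$ is a polynomial with $LM=-F$. The function
\[
W:=\frac12\int D_\bx F\,D_\bx M\,\mu^2(\dd\bx)
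\]
is also a polynomial, and $W(\zeta)=\Gamma(F,M)$. By the chain rule, $\BE F\varphi(F)=\BE\,W\varphi'(F)$ for $\varphi\in C_b^\infty$, and $\BE W=1$.
Lemma \ref{l:Stein} and the Poincar\'e inequality yield
\begin{equation}\label{step1}
\dtv(F,Z)\le\BE|W-1|\le(2\theta)^{-1/2}\|DW\|_2.
\end{equation}
For $\bz=(z,z')$ we have
\begin{equation}\label{DW}
D_\bz W=g(z)-g(z')+\tfrac12A_1(\bz)+\tfrac12A_2(\bz),
\end{equation}
where $g(z):=\int D_{(z,x)}F\,D_{(z,x)}M\,\mu(\dd x)$ and
\[
A_1(\bz):=\int D_\bz D_\bx F\;D_\bx M\,\mu^2(\dd\bx),\qquad A_2(\bz):=\int D_\bx F\;D_\bz D_\bx M\,\mu^2(\dd\bx).
\]

We integrate \eqref{commutation} over $t$ and use Minkowski's inequality and \eqref{Palmbound}. With $k=0$ this gives
$\|DM\|_4\le\|DF\|_4/\theta$. With $k=4$ and $k=2$ it gives
\begin{equation}\label{Mbounds}
\big(\BE_{(\bx,\by,\bz)}(D_\bx M)^4\big)^{1/4}\le\frac{[D_\bx F]}\theta,\qquad
\big(\BE_{(\bx,\by,\bz)}(D_\bz D_\bx M)^4\big)^{1/4}\le\frac{[D_\bz D_\bx F]}{2(\theta+1)}.
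\end{equation}
By Jensen's inequality and the Cauchy--Schwarz inequality,
\[
\BE\int(g(z)-g(z'))^2\,\zeta^2(\dd\bz)\le2\,\BE\,\zeta(g^2)\le2\|DF\|_4^2\|DM\|_4^2\le2\gamma_1^2/\theta^2.
\]
By \eqref{Mecke}, H\"older's inequality and \eqref{Mbounds},
\[
\BE\,\zeta^2(A_1^2)=\int\BE_{(\bx,\by,\bz)}\big[D_\bz D_\bx F\;D_\bz D_\by F\;D_\bx M\;D_\by M\big]\,\dd\nu_6\le\gamma_2^2/\theta^2.
\]
In the same way $\BE\,\zeta^2(A_2^2)\le\gamma_2^2/\theta^2$. Hence \eqref{DW} gives $\|DW\|_2\le(\sqrt2\,\gamma_1+\gamma_2)/\theta$, and the
assertion follows from \eqref{step1}.
\end{proof}

The form of $\gamma_2$ is modelled on the bounds for Poisson functionals in \cite{LPS16} (see \cite{TrauthweinYukich26} for a recent
refinement) and for Gaussian functionals in \cite{Vidotto20}. The Poisson bounds concern the Wasserstein and Kolmogorov distances.
Here the chain rule gives total variation, and the dependence in $\zeta$ enters through the Palm expectations and the P\'olya measure $\nu_6$.

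\begin{corollary}\label{c:BvM}
Suppose that $F\in\BD$ and that $K,c>0$ satisfy $\|DF\|_4\le K$, $\|D^2F\|_4\le K$ and $\|DF\|_2\ge c$. If $\theta\ge K^2/c^2$, then
\[
\dtv(\hat F,Z)\le\frac{16K^2}{c^2\sqrt\theta}.
\]
\end{corollary}
\begin{proof}
By \eqref{gamma2} we have $\gamma_1+\gamma_2\le4K^2$, and by \eqref{var1} we have $\theta\BV F\ge c^2/4$.
\end{proof}

After $N$ observations, the posterior of a DF prior is the law of a DF process whose parameter has mass $\theta+N$ \cite{Ferguson73}.
Corollary \ref{c:BvM}, applied to this process, is thus a Bernstein--von Mises theorem in total variation for nonlinear
functionals, standardized by their posterior mean and variance. Example \ref{ex:mean} shows that its rate $N^{-1/2}$ is optimal.

The last example needs the full strength of Theorem \ref{t:Poincare}. The functional is translation invariant, so it has no
component in $\bF_1$ and cannot be treated by linearization.

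\begin{example}\rm
Let $\BX$ be the torus $(\R/\mathbb Z)^d$ and let $\rho$ be $\theta$ times Lebesgue measure. Let $B(y,r)$ be the ball with centre $y$ and a small radius
$r\le r_0(d)$, and let $v$ be its volume. Suppose that $\Phi\in C^2([0,\infty))$ and that $\Phi''$ lies between two positive constants. Consider
\[
F:=\int\Phi\big(\zeta(B(y,r))/v\big)\,\dd y.
\]
We claim that
\begin{equation}\label{local}
\dtv(\hat F,Z)\le C\sqrt v\qquad\text{whenever }\theta v\ge1,
\end{equation}
where $C$ and $c$ now denote positive constants depending only on $d$ and $\Phi$. For $v=1/\theta$, the usual scaling in stochastic geometry,
the rate is $\theta^{-1/2}$.

Approximating $\Phi$ in $C^2([0,1/v])$ by polynomials and the integral by Riemann sums, we see that $F\in\BD$, and that its derivatives are obtained from
\[
\partial_xF=\frac1v\int_{B(x,r)}\Phi'\Big(\frac{\zeta(B(y,r))}v\Big)\dd y,\quad
\partial_z\partial_xF=\frac1{v^2}\int_{B(x,r)\cap B(z,r)}\Phi''\Big(\frac{\zeta(B(y,r))}v\Big)\dd y.
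\]
Adding a linear function to $\Phi$ changes $F$ by a constant, so we may assume $\Phi'(1)=0$. Under a Palm distribution with $k\le6$ points,
$\zeta(B(y,r))$ has a beta distribution with parameters $\theta v+j$ and $\theta(1-v)+k-j$, where $0\le j\le k$. Hence the $L^4$-norm of
$\zeta(B(y,r))/v-1$ is at most $C(\theta v)^{-1/2}$, and so is $[D_\bx F]$.

Call two pairs close if a point of one lies within distance $2r$ of a point of the other. Then $|D_\bz D_\bx F|\le C/v$, and
$D_\bz D_\bx F=0$ unless $\bx$ and $\bz$ are close. We generate the P\'olya sequence in the order $\bz,\bx,\by$. Given the earlier points,
each of the last four lies within distance $2r$ of a point of $\bz$ with probability at most $(2^{d+1}\theta v+5)/\theta\le Cv$.
So the $\nu_6$-probability that both $\bx$ and $\by$ are close to $\bz$ is at most $Cv^2$. Altogether,
\[
\gamma_1+\gamma_2\le C(\theta v)^{-1/2}.
\]
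Finally, suppose that $x$ is within distance $r$ of $z$, and that the distances from $x$ to $z'$, from $x'$ to $z$ and from $x'$ to $z'$ exceed $2r$.
Then $D_\bz D_\bx F=\partial_z\partial_xF\ge c/v$. These configurations have $\nu_4$-measure at least $cv$, because $\nu_4$ dominates
$\theta^4/\theta^{(4)}$ times Lebesgue measure. By \eqref{var2}, $\BV F\ge c/(\theta^2v)$, and \eqref{local} follows from \eqref{secondorder}.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACP14} Azmoodeh, E., Campese, S. and Poly, G. (2014). Fourth moment theorems for Markov diffusion generators.
{\em J. Funct. Anal.} {\bf 266}, 2341--2359.

\bibitem{BEG00} Barbour, A.D., Ethier, S.N. and Griffiths, R.C. (2000). A transition function expansion for a diffusion model with selection.
{\em Ann. Appl. Probab.} {\bf 10}, 123--162.

\bibitem{BBNP12} Bierm\'e, H., Bonami, A., Nourdin, I. and Peccati, G. (2012). Optimal Berry--Esseen rates on the Wiener space:
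the barrier of third and fourth cumulants. {\em ALEA} {\bf 9}, 473--500.

\bibitem{BCLT19} Bourguin, S., Campese, S., Leonenko, N. and Taqqu, M.S. (2019). Four moments theorems on Markov chaos.
{\em Ann. Probab.} {\bf 47}, 1417--1446.

\bibitem{Chatterjee09} Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities.
{\em Probab. Theory Related Fields} {\bf 143}, 1--40.

\bibitem{DoeblerPeccati18} D\"obler, C. and Peccati, G. (2018). The fourth moment theorem on the Poisson space.
{\em Ann. Probab.} {\bf 46}, 1878--1916.

\bibitem{Ethier76} Ethier, S.N. (1976). A class of degenerate diffusion processes occurring in population genetics.
{\em Comm. Pure Appl. Math.} {\bf 29}, 483--493.

\bibitem{Ferguson73} Ferguson, T.S. (1973). A Bayesian analysis of some nonparametric problems. {\em Ann. Statist.} {\bf 1}, 209--230.

\bibitem{FlintTorrisi23} Flint, I. and Torrisi, G.L. (2023). An integration by parts formula for functionals of the
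Dirichlet--Ferguson measure, and applications. {\em Potential Anal.} {\bf 58}, 703--730.

\bibitem{JKK02} Joyce, P., Krone, S.M. and Kurtz, T.G. (2002). Gaussian limits associated with the Poisson--Dirichlet distribution
and the Ewens sampling formula. {\em Ann. Appl. Probab.} {\bf 12}, 101--124.

\bibitem{LPS16} Last, G., Peccati, G. and Schulte, M. (2016). Normal approximation on Poisson spaces: Mehler's formula,
second order Poincar\'e inequalities and stabilization. {\em Probab. Theory Related Fields} {\bf 165}, 667--723.

\bibitem{LastPicker26} Last, G. and Picker, B. (2026). Stochastic analysis for the Dirichlet--Ferguson process. arXiv:2603.07104.

\bibitem{Ledoux12} Ledoux, M. (2012). Chaos of a Markov operator and the fourth moment condition. {\em Ann. Probab.} {\bf 40}, 2439--2459.

\bibitem{MPS25} Mansanarez, P., Poly, G. and Swan, Y. (2025). Edgeworth expansion on Wiener chaos. Preprint.

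\bibitem{NourdinPeccati09} Nourdin, I. and Peccati, G. (2009). Stein's method on Wiener chaos.
{\em Probab. Theory Related Fields} {\bf 145}, 75--118.

\bibitem{NourdinPeccati15} Nourdin, I. and Peccati, G. (2015). The optimal fourth moment theorem.
{\em Proc. Amer. Math. Soc.} {\bf 143}, 3123--3133.

\bibitem{NualartOrtiz08} Nualart, D. and Ortiz-Latorre, S. (2008). Central limit theorems for multiple stochastic integrals and
Malliavin calculus. {\em Stochastic Process. Appl.} {\bf 118}, 614--628.

\bibitem{NualartPeccati05} Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of multiple stochastic integrals.
{\em Ann. Probab.} {\bf 33}, 177--193.

\bibitem{PRS16} Papaspiliopoulos, O., Ruggiero, M. and Span\`o, D. (2016). Conjugacy properties of time-evolving Dirichlet and
gamma random measures. {\em Electron. J. Stat.} {\bf 10}, 3452--3489.

\bibitem{Peccati08} Peccati, G. (2008). Multiple integral representation for functionals of Dirichlet processes.
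{\em Bernoulli} {\bf 14}, 91--124.

\bibitem{Stannat00} Stannat, W. (2000). On the validity of the log-Sobolev inequality for symmetric Fleming--Viot operators.
{\em Ann. Probab.} {\bf 28}, 667--684.

\bibitem{TrauthweinYukich26} Trauthwein, T. and Yukich, J.E. (2026). Second-order Poincar\'e inequalities and localization on the
Poisson space. arXiv:2605.23292.

\bibitem{Vidotto20} Vidotto, A. (2020). An improved second-order Poincar\'e inequality for functionals of Gaussian fields.
{\em J. Theoret. Probab.} {\bf 33}, 396--427.

\bibitem{Weng89} Weng, C.-S. (1989). On a second-order asymptotic property of the Bayesian bootstrap mean.
{\em Ann. Statist.} {\bf 17}, 705--710.

\bibitem{Zheng26} Zheng, G. (2026). A Kolmogorov fourth-moment bound on Poisson chaos via a martingale core. arXiv:2607.28742.

\end{thebibliography}

\end{document}
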